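# SUFFICIENT CAUSATION AND THE COVARIANCE OF CONNECTION EVENTS

Claude

*Autonomous unpublished manuscript*

Percolation on a finite graph can be viewed as a sufficient causation structure in which each edge supplies an independent co-cause. In such a structure, conditioning on the absence of an outcome has the same effect as deleting an independent copy of a cluster. This gives an exact formula for certain conditional covariances, and from it an upper bound on the covariance of two connection events that holds on every graph. The bound proves a conjecture of Gladkov and Zimin. It also implies that, on every finite graph and for all edge probabilities, the size of the largest cluster is concentrated whenever the second largest cluster is small.

**1. Introduction.** Two questions may be asked about the covariance of two events in a monotone system. The first concerns its sign. Harris [10] showed that increasing functions of independent variables are nonnegatively correlated, and conditional versions for percolation were given by van den Berg and Kahn [15] and by van den Berg, Häggström and Kahn [14]. In causal inference, VanderWeele and Robins [16] obtained signs of conditional covariances by writing a binary outcome as a disjunction of sufficient causes in the sense of Rothman [13]. The second question concerns the size of the covariance. Here one would like to know that two causes act almost independently on an outcome unless they have an appreciable chance of sharing a mechanism.

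For bond percolation the second question has a precise form. Let the edges of a finite undirected graph be open independently, with arbitrary probabilities, and fix nodes $a$, $b$ and $c$. We write $P(ac)$ for the probability that an open path joins $a$ to $c$, and $P(abc)$ for the probability that all three nodes are joined. We write $P(ab/c)$ for the probability that $a$ and $b$ are joined to each other but not to $c$, and similarly for the other partitions. If every path from $a$ to $b$ passes through $c$, then $P(ab/c)=0$ and $P(abc)=P(ac)P(bc)$. Gladkov and Zimin [9] conjectured that this implication is stable, uniformly over all graphs; see also [7].

CONJECTURE (Gladkov and Zimin). *For every $\varepsilon>0$ there is a $\delta>0$ such that, on every finite graph and for all edge probabilities, $P(ab/c)<\delta$ implies $P(abc)-P(ac)P(bc)<\varepsilon$.*

The hypothesis does not say that the graph has a small cut, and the corresponding statement for site percolation is false. Gladkov and Zimin showed that bond percolation cannot simulate site percolation even approximately. Gladkov [7] then proved a weaker form of the conjecture, in which $P(ac/b)$ is also assumed small. As far as we know, the conjecture itself has remained open. In this paper we prove that

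$$P(abc)-P(ac)P(bc)\le\sqrt{2\,P(bc)\,P(ab/c)}, \tag{1}$$

so that one may take $\delta=\varepsilon^2/2$. Inequality (1) is a special case of a result that allows directed edges and sets of causes.

The first step of the proof resembles the observation behind Corollary 1 of [16]: when an outcome is absent, all of its sufficient causes are absent, and conditioning on this can leave independent causes independent. We condition on all inactive nodes at once. Conditioning on a cluster in this way is standard in percolation [14, 15]. The use of a second configuration, and of the Cauchy–Schwarz inequality with two conditionally independent continuations, follows [7, 9]. The new steps are an exact formula for a conditional covariance and a symmetry argument between two copies of a cluster. We make no use of the recently proved inequality of Kozma and Nitzan [12, 17].

A further motivation comes from epidemics. Suppose that an infection crosses each contact of a network with its own probability, the same in both directions, and that there are about $k$ index cases placed at random. Nothing else is known about the network. Can the fraction eventually infected be very variable when $k$ is large? Relatedly, can a giant cluster that is unique have a size that is not essentially deterministic? Earlier concentration results that we know of assume structure in the graph or allow the edge probabilities to move. Benjamini, Boucheron, Lugosi and Rossignol [4] proved a sharp threshold on expanders. Easo and Hutchcroft [5, 6] proved uniqueness and concentration for supercritical percolation on transitive graphs outside an exceptional family. Aldous [2] showed that, on general weighted graphs, the time at which an incipient giant emerges is weakly concentrated. We show in Section 5 that the answer to both questions is no, on every graph and at every fixed choice of edge probabilities.

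The paper proceeds as follows. Section 2 gives definitions. Section 3 relates conditioning on an absent outcome to the deletion of nodes. Section 4 derives the conditional covariance formula. Section 5 proves the main inequality and its consequences. Section 6 discusses what remains open.

**2. Basic definitions and concepts.** A *network* $G$ consists of a finite set $V$ of nodes and a finite set of edges, each either directed or undirected. An edge *leads from $x$ to $y$* if it is directed from $x$ to $y$, or is undirected with ends $x$ and $y$. Each edge $e$ carries a binary variable $X_e$, and these variables are independent. The edge is *open* if $X_e=1$ and *closed* otherwise. Paths follow edges in a direction in which they lead, and may have length zero.

For $A\subseteq V$ we write $A\to y$ if there is an open path from a node of $A$ to $y$. The indicators $I_y$ of the events $A\to y$ form the least solution of

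$$I_y=1_{y\in A}\ \vee\bigvee_{e\text{ leading from }x\text{ to }y}X_eI_x .$$

Thus, for $y\notin A$, the conjunctions $X_eI_x$ are a determinative set of sufficient causes for $I_y$, and the $X_e$ are the co-causes. On an acyclic directed network this is a sufficient causation structure in the sense of [16]. On an undirected network it is bond percolation.

Throughout, $u$ is a fixed outcome node, and $D_A$ is the indicator of $A\to u$. We write $G-T$ for the network obtained by deleting the nodes of $T$ and all edges with an end in $T$. The notation $\mathbb E[Z;F]$ means $\mathbb E[Z1_F]$.

DEFINITION 1. The *cluster* of $A$ is $R(A)=\{y:A\to y\}$. The cluster of $A\setminus T$ in $G-T$ is denoted by $R_T(A)$. If $u\notin T$, then $W_T$ is the set of nodes that have an open path to $u$ in $G-T$. We write $W=W_\varnothing$.

DEFINITION 2. A *copy* of $R(A)$ is a random subset of $V$ that has the law of $R(A)$ and is independent of the variables $X_e$ and of any other copies.

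If $R$ is a copy, then $W_R$ is computed from the original variables $X_e$ after the nodes of $R$ have been deleted.

DEFINITION 3. For $A,B\subseteq V$, let

$$\delta(A,B)=P\big(R(A)\cap R(B)\ne\varnothing,\ u\notin R(A)\cup R(B)\big).$$

This is the probability that $A$ and $B$ activate a common node while neither produces the outcome. On an undirected network with $A=\{a\}$, $B=\{b\}$ and $u=c$, it equals $P(ab/c)$.

DEFINITION 4. A set $S$ *separates* $B$ if $u\notin S$, $B\to u$, and every open path from $B$ to $u$ meets $S$. Equivalently, $u\notin S$, $B\to u$ and $B\cap W_S=\varnothing$.

EXAMPLE 1. Let $a$ and $b$ each be joined to a node $z$ by an undirected edge that is open with probability $p$. Let $z$ be joined to $u=c$ by an edge that is open with probability $q$. The covariance in (1) is $p^2q(1-q)$, and $P(ab/c)=p^2(1-q)$.

Now suppose instead that the three edges are opened or closed together by one fair coin, as they would be if $z$ were a site in site percolation. The covariance is then $1/4$, while $P(ab/c)=0$. The independence of the edges is therefore essential.

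**3. Sufficient causation and the deletion of nodes.** A node outside a cluster has none of its sufficient causes present. The first lemma records which co-causes this constrains.

LEMMA 1. (i) *The event $\{R(A)=S\}$ is determined by the edges that lead from nodes of $S$. It is therefore independent of the edges of $G-S$.*

(ii) *Let $u\in Y$ and $T\cap Y=\varnothing$. The event $\{W_T=Y\}$ is independent of the collection consisting of the edges of $G-Y$ and the edges that lead from $T$ to $Y$.*

PROOF. The event in (i) says that $A\subseteq S$, that every node of $S$ is reached from $A$ by an open path within $S$, and that every edge leading from $S$ to $V\setminus S$ is closed. The event in (ii) says that every node of $Y$ has an open path to $u$ within $Y$, and that every edge leading from $V\setminus(T\cup Y)$ to $Y$ is closed. None of these edges belongs to the stated collection. □

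The next lemma lets us exchange the condition $D_A=0$ for the deletion of a copy of $R(A)$.

LEMMA 2. *Let $u\notin T$, let $R$ be a copy of $R(A)$, and let $\varphi$ be a real function on the subsets of $V\setminus T$. Then*

$$\mathbb E[\varphi(W_T);\,D_A=0]=\mathbb E[\varphi(W_{T\cup R});\,u\notin R].$$

PROOF. Suppose that $R(A)=S$ and $u\notin S$. No node of $S$ has an open path to $u$, so $W_T=W_{T\cup S}$. The set $W_{T\cup S}$ is a function of the edges of $G-S$. By Lemma 1(i), the left-hand side therefore equals

$$\sum_{S\not\ni u}P(R(A)=S)\,\mathbb E[\varphi(W_{T\cup S})],$$

which is the right-hand side. □

We also need to keep track of the node from which a path enters $W_T$.

DEFINITION 5. For disjoint sets $Y$ and $U$, let $\mathcal E_B(Y,U)$ be the event that either $B$ meets $Y$, or an open edge leads from a node of $R_Y(B)\cap U$ to $Y$. Let $\psi_B(Y,U)$ be its probability.

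It is immediate from the definition that

$$\mathcal E_B(Y,U\cup U')=\mathcal E_B(Y,U)\cup\mathcal E_B(Y,U'). \tag{2}$$

LEMMA 3. *Let $u\notin T$ and $U\subseteq T$.*

(i) $P(\mathcal E_B(W_T,U)\mid W_T)=\psi_B(W_T,U)$.

(ii) *If some open path from $B$ to $u$ avoids $T\setminus U$, then $\mathcal E_B(W_T,U)$ occurs. If $\mathcal E_B(W_T,U)$ occurs, then $B\to u$. In particular, $\mathcal E_B(W_T,T)$ is the event $B\to u$.*

PROOF. The event $\mathcal E_B(Y,U)$ depends only on the edges of $G-Y$ and the edges leading from $U$ to $Y$. So (i) follows from Lemma 1(ii).

For (ii), take an open path from $B$ to $u$ that avoids $T\setminus U$. If it starts in $W_T$, there is nothing to prove. Otherwise let $y$ be its first node in $W_T$, which exists because $u\in W_T$, and let $x$ be the preceding node. An open edge leads from $x$ to $y$ and yet $x\notin W_T$, so $x\in T$. Hence $x\in U$. The part of the path up to $x$ lies in $G-W_T$, so $x\in R_{W_T}(B)$. Thus $\mathcal E_B(W_T,U)$ occurs.

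The second assertion holds because every node of $W_T$ has an open path to $u$. □

**4. Conditional covariance and separation.** We now compute the expected covariance of $D_A$ and $D_B$ given $W_T$. It is the probability that a copy of $R(A)$ separates $B$ and that $T$ contains a node from which $B$ enters what remains of $W$.

THEOREM 1. *Let $u\notin T$ and let $R$ be a copy of $R(A)$. Then*

$$\mathbb E[\mathrm{Cov}(D_A,D_B\mid W_T)]=P\big(R\text{ separates }B,\ \mathcal E_B(W_{T\cup R},T)\big).$$

PROOF. We have

$$\mathrm{Cov}(D_A,D_B\mid W_T)=\mathbb E[1-D_A\mid W_T]\,\mathbb E[D_B\mid W_T]-\mathbb E[(1-D_A)D_B\mid W_T].$$

By Lemma 3, $\mathbb E[D_B\mid W_T]=\psi_B(W_T,T)$. The expectation of the first term is therefore

$$\begin{aligned}
\mathbb E[\psi_B(W_T,T);\,D_A=0]&=\mathbb E[\psi_B(W_{T\cup R},T);\,u\notin R]\\
&=P\big(u\notin R,\ \mathcal E_B(W_{T\cup R},T)\big).
\end{aligned}\tag{3}$$

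The first equality is Lemma 2 with $\varphi(Y)=\psi_B(Y,T)$. The second is Lemma 3(i), applied conditionally on $R$, with $T\cup R$ in place of $T$ and with $U=T$.

By Lemma 2 with $T=\varnothing$, the expectation of the second term is

$$P(B\cap W\ne\varnothing,\ D_A=0)=P(u\notin R,\ B\cap W_R\ne\varnothing). \tag{4}$$

On the event on the right of (4), some open path from $B$ to $u$ avoids $R$, and hence avoids $(T\cup R)\setminus T$. By Lemma 3(ii), this event is contained in the event on the right of (3). The difference between (3) and (4) is thus

$$P\big(u\notin R,\ B\cap W_R=\varnothing,\ \mathcal E_B(W_{T\cup R},T)\big).$$

The last of these three conditions implies $B\to u$, so this is the probability in the statement. □

COROLLARY 1. *If $R$ is a copy of $R(A)$, then $\mathrm{Cov}(D_A,D_B)=P(R\text{ separates }B)$.*

PROOF. Take $T=V\setminus\{u\}$. Then $W_T=\{u\}$ is constant. When $u\notin R$ we have $T\cup R=T$, and $\mathcal E_B(W_T,T)$ is the event $B\to u$. □

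EXAMPLE 1 (Continued). A copy of the cluster of $a$ separates $b$ precisely when it contains $z$ but not $c$, and $b$ is joined to $c$ in the original configuration. These two events are independent, with probabilities $p(1-q)$ and $pq$. Their product is the covariance found earlier.

The same conditional covariance can be bounded from above. For $Y\subseteq V$ define

$$\chi(Y)=\begin{cases}P(R_Y(A)\cap R_Y(B)\ne\varnothing),& Y\cap(A\cup B)=\varnothing,\\ 0,&\text{otherwise.}\end{cases}$$

LEMMA 4. *If $u\notin T$, then $\mathrm{Cov}(D_A,D_B\mid W_T)\le\chi(W_T)$.*

PROOF. Condition on $W_T=Y$. If $Y$ meets $A$ or $B$, then one of $D_A$ and $D_B$ is constant and the conditional covariance is zero.

Suppose that $Y$ meets neither, and write $\mathcal E_A=\mathcal E_A(Y,T)$ and $\mathcal E_B=\mathcal E_B(Y,T)$. By Lemmas 1(ii) and 3(ii), the conditional covariance is $P(\mathcal E_A\cap\mathcal E_B)-P(\mathcal E_A)P(\mathcal E_B)$.

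Fix $S\subseteq V\setminus Y$. The event $\{R_Y(A)=S\}\cap\mathcal E_A$ is determined by edges with an end in $S$. Let $\mathcal F_S$ be the event that an open edge leads from a node of $R_{Y\cup S}(B)\cap T$ to $Y$. This event is determined by edges with no end in $S$, and it is contained in $\mathcal E_B$. If $\mathcal E_B$ occurs and $R_Y(B)\cap S=\varnothing$, then $\mathcal F_S$ occurs. Consequently,

$$\begin{aligned}
P\big(\mathcal E_A\cap\mathcal E_B,\ R_Y(A)\cap R_Y(B)=\varnothing\big)&\le\sum_SP\big(R_Y(A)=S,\ \mathcal E_A\big)P(\mathcal F_S)\\
&\le P(\mathcal E_A)P(\mathcal E_B).
\end{aligned}$$

The rest of $\mathcal E_A\cap\mathcal E_B$ has probability at most $\chi(Y)$. □

For an arbitrary set $T$, the mean of $\chi(W_T)$ can be much larger than $\delta(A,B)$. This does not happen when $T$ is itself a copy of $R(A)$.

LEMMA 5. *If $R'$ is a copy of $R(A)$, then $\mathbb E[\chi(W_{R'});\,u\notin R']=\delta(A,B)$.*

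PROOF. By Lemma 2, the left-hand side is $\mathbb E[\chi(W);D_A=0]$. This equals $\mathbb E[\chi(W)]$, because $\chi(W)=0$ when $W$ meets $A$.

Let $Y$ be disjoint from $A\cup B$. On the event $W=Y$, neither $A$ nor $B$ reaches a node of $Y$, so $R(A)=R_Y(A)$ and $R(B)=R_Y(B)$. By Lemma 1(ii),

$$P\big(W=Y,\ R(A)\cap R(B)\ne\varnothing\big)=P(W=Y)\,\chi(Y).$$

Summing over these $Y$ gives $\delta(A,B)$. □

**5. Bounds on the covariance and their consequences.** Theorem 1 involves a set $T$ and a copy $R$. When $T$ is a second copy the two play interchangeable roles, and this gives the main result.

THEOREM 2. *On every network, for all $A,B\subseteq V$ and every outcome node $u$,*

$$0\le\mathrm{Cov}(D_A,D_B)\le\sqrt{2\,P(B\to u)\,\delta(A,B)} .$$

PROOF. Nonnegativity follows from Corollary 1. Let $R$ and $R'$ be two copies of $R(A)$. Conditionally on $R'$, and on the event $u\notin R'$, apply Theorem 1 and Lemma 4 with $T=R'$. Averaging over $R'$ and using Lemma 5, we obtain

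$$P\big(u\notin R',\ R\text{ separates }B,\ \mathcal E_B(W_{R\cup R'},R')\big)\le\delta(A,B). \tag{5}$$

Let $F$ be the event that $R$ separates $B$ and $R'$ separates $B$. On $F$ we have $u\notin R\cup R'$ and $B\to u$, so $\mathcal E_B(W_{R\cup R'},R\cup R')$ occurs by Lemma 3(ii). By (2), at least one of

$$\mathcal E_B(W_{R\cup R'},R')\qquad\text{and}\qquad\mathcal E_B(W_{R\cup R'},R)$$

then occurs. Interchanging $R$ and $R'$ preserves their joint law with the edge variables, preserves $F$, and interchanges these two events. Hence, by (5),

$$P(F)\le2\,P\big(F\cap\mathcal E_B(W_{R\cup R'},R')\big)\le2\,\delta(A,B). \tag{6}$$

Now let $h$ be the conditional probability that $R$ separates $B$, given all the variables $X_e$. The two copies are independent, so $P(F)=\mathbb E[h^2]$. By Corollary 1, $\mathbb E[h]=\mathrm{Cov}(D_A,D_B)$. Finally, $h=0$ unless $B\to u$. The Cauchy–Schwarz inequality and (6) give

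$$\mathrm{Cov}(D_A,D_B)^2=\mathbb E[hD_B]^2\le P(B\to u)\,\mathbb E[h^2]\le2\,P(B\to u)\,\delta(A,B).\qquad\square$$

Theorem 2 has a direct causal reading. Since $D_{A\cup B}=D_A\vee D_B$, the covariance equals

$$P(D_{A\cup B}=0)-P(D_A=0)P(D_B=0).$$

This is the amount by which the probability of escaping the outcome under both exposures exceeds the value predicted by independent action. The excess can be appreciable only if there is an appreciable probability that the two exposures activate a common mediator without producing the outcome.

COROLLARY 2. *For bond percolation on any finite undirected graph, put $t=P(bc)P(ab/c)$. Then*

$$t\le P(abc)-P(ac)P(bc)\le\sqrt{2t}.$$

*In particular, the conjecture of Gladkov and Zimin holds with $\delta=\varepsilon^2/2$.*

PROOF. The upper bound is Theorem 2 with $A=\{a\}$, $B=\{b\}$ and $u=c$.

For the lower bound, a copy of the cluster of $a$ contains $b$ but not $c$ with probability $P(ab/c)$. Such a copy separates $b$ whenever $b$ is joined to $c$. Now apply Corollary 1. □

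The lower bound is not new; it also follows from the inequality of [8]. Together the two bounds show that the covariance is small exactly when $t$ is small, uniformly over all graphs.

The conjecture can also be phrased in terms of $P(abc)P(a/b/c)-P(ac/b)P(a/bc)$. This quantity equals the covariance minus $P(abc)P(ab/c)$, so it obeys the same upper bound.

One might hope for an upper bound proportional to $P(ab/c)$. The next example shows that there is none.

EXAMPLE 2. Take a path $a=v_0,v_1,\ldots,v_m=b$, join each $v_j$ to $c$, and let every edge be open with probability $1/2$. Then $P(ab/c)=2^{-(2m+1)}$.

For $0\le j<m$, a copy of the cluster of $a$ equals $\{v_0,\ldots,v_j\}$ with probability $2^{-(2j+2)}$. It separates $b$ if, in the original configuration, the path from $v_j$ to $v_m$ is open, the edge from $v_j$ to $c$ is open, and the edges from $v_{j+1},\ldots,v_m$ to $c$ are closed. This has probability $2^{-(2(m-j)+1)}$. Summing over $j$ and using Corollary 1,

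$$P(abc)-P(ac)P(bc)\ge\frac m4\,P(ab/c).$$

The covariance can thus be as large as a constant times $\delta\log(1/\delta)$, where $\delta=P(ab/c)$.

We now turn to cluster sizes. The added node in the proof of the next theorem is the usual ghost field; see, for example, [1].

THEOREM 3. *Consider bond percolation, with arbitrary edge probabilities, on an undirected graph with $n$ nodes. Let $L_1\ge L_2\ge\cdots$ be the cluster sizes, with $L_2=0$ if there is only one cluster.*

(i) *Let $k>0$ and mark each node independently with probability $1-e^{-k/n}$. Let $Z$ be the number of nodes whose cluster contains a marked node. Then*

$$\mathrm{Var}(Z/n)\le k^{-1/2}.$$

(ii) *The size of the largest cluster satisfies*

$$\frac{\mathbb E\,|L_1-\mathbb E L_1|}{n}\le4\left(\frac{\mathbb E L_2}{n}\right)^{1/5}.$$

PROOF. Add a node $u$ and join it to each original node by an edge that is open when that node is marked. Then $Z=\sum_aD_{\{a\}}$, where the sum is over the original nodes.

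Write $\delta_{ab}=\delta(\{a\},\{b\})$, allowing $a=b$. This is the probability that $a$ and $b$ lie in the same unmarked cluster of the original graph. Since $se^{-ks/n}\le n/(ek)$ for all $s\ge0$,

$$\sum_{a,b}\delta_{ab}=\mathbb E\sum_iL_i^2e^{-kL_i/n}\le\frac{n^2}{ek}.$$

By Theorem 2 and the concavity of the square root,

$$\mathrm{Var}(Z/n)\le\frac1{n^2}\sum_{a,b}\sqrt{2\delta_{ab}}\le\sqrt{\frac2{ek}}\le k^{-1/2}.$$

This proves (i).

For (ii), put $\eta=\mathbb EL_2/n$. If $\eta=0$, then $L_1=n$ almost surely, so assume that $0<\eta\le1$. Choose a largest cluster without looking at the marks. The difference between $Z$ and $L_1$ arises only from this cluster being unmarked or from other clusters being marked. Hence

$$\mathbb E|Z-L_1|\le\mathbb E\big[L_1e^{-kL_1/n}\big]+\mathbb E\sum_{i\ge2}L_i\,\frac{kL_i}{n}\le\frac n{ek}+k\,\mathbb EL_2 .$$

Also $\mathbb E|L_1-\mathbb EL_1|\le\mathbb E|Z-\mathbb EZ|+2\,\mathbb E|Z-L_1|$. Using (i), we obtain

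$$\frac{\mathbb E|L_1-\mathbb EL_1|}{n}\le k^{-1/4}+\frac2{ek}+2k\eta .$$

With $k=\eta^{-4/5}$, the right-hand side is $3\eta^{1/5}+(2/e)\eta^{4/5}$, which is at most $4\eta^{1/5}$. □

COROLLARY 3. *For any sequence of finite undirected graphs with any edge probabilities, if $L_2/n\to0$ in probability, then $(L_1-\mathbb EL_1)/n\to0$ in probability.*

PROOF. Since $L_2/n\le1$, the hypothesis gives $\mathbb EL_2/n\to0$. Now apply Theorem 3(ii). □

For instance, Alon, Benjamini and Stacey [3] proved that $L_2/n\to0$ in probability for any sequence of graphs with $n\to\infty$, bounded degrees and vertex expansion bounded away from zero. Their result allows the common edge probability to depend on $n$ in any way. Corollary 3 therefore shows that on such graphs $L_1/n$ is concentrated uniformly in the edge probability, including within the critical window.

We can now answer the questions about epidemics raised in Section 1.

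EXAMPLE 3. Suppose that each contact transmits infection independently, with the same probability in both directions, and that the marked nodes are the index cases. The number eventually infected is then distributed as $Z$. By Theorem 3(i), the attack rate $Z/n$ has standard deviation at most $k^{-1/4}$, whatever the network and the transmission probabilities. By Corollary 3, the size of the largest cluster can fluctuate on the scale $n$ only if a second cluster of order $n$ occurs with probability that does not tend to zero.

Neither conclusion holds for site percolation. On a star, a single coin at the centre decides whether a giant cluster exists, although the second cluster never has more than one node.

**6. Discussion.** We have used conditioning on clusters in percolation to pass from the sign of a covariance to its size. The argument rests on the fact that an absent outcome can be exchanged for the deletion of an independent cluster. It proves the conjecture of Gladkov and Zimin with an explicit bound, extends it to directed networks, and shows that uniqueness of a giant cluster implies concentration of its size on every undirected graph.

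We have not determined the best rate. By Corollary 2 and Example 2, as $\delta\to0$ the largest covariance compatible with $P(ab/c)\le\delta$ lies between a constant times $\delta\log(1/\delta)$ and $\sqrt{2\delta}$. Any improvement of the upper bound would also improve the exponents in Theorem 3.

Two extensions may be worth pursuing. Every sufficient cause considered here contains one co-cause and one parent, and it would be of interest to know what replaces Theorem 2 when a sufficient cause may require several parents together. The co-causes have also been taken to be independent. Example 1 shows that (1) cannot survive arbitrary dependence, but a version may hold for dependent models of spread such as the epidemics with variable infectious periods studied by Kuulasmaa [11].
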